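\documentclass[reprint,onecolumn,notitlepage,aps,a4paper,nofootinbib]{revtex4-2}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\TR}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tB}{{\tilde{B}}}
\newcommand{\tmu}{{\tilde{\mu}}}

\begin{document}

\title{A short proof of the existence of conformal symmetries of divergence-free fields with first integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
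Perrella, Duignan and Pfefferl\'e showed that a three-dimensional divergence-free field with a first integral has, after rescaling, a symmetry defined on its whole toroidal region. A short proof of their theorem is given, covering boundary tori, degenerate axes and multivalued integrals. Their analysis of the global structure of the region is replaced by a single product formula for cutoff functions. The fact about area-preserving flows which they quote is proved directly, so that only textbook calculus on manifolds is needed.
\end{abstract}

\maketitle

\section{Introduction}

A magnetic field $B$ whose field-lines lie on nested surfaces is a divergence-free vector field with a first integral. One source of first integrals is symmetry. In three dimensions, a divergence-free field commuting with $B$ yields a possibly multivalued first integral, by a theorem of Noether type \cite{HM,BDM}.

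Perrella, Duignan and Pfefferl\'e \cite{PDP} studied the converse. They showed that a first integral need not come from a symmetry of $B$, but that on a natural open set it does come from a \emph{conformal symmetry}, meaning a symmetry of a positive multiple of $B$. Near a single regular torus this goes back to ideas of Kolmogorov \cite{Kolmogorov}. The point of \cite{PDP} is that one symmetry serves all the tori and the axes they surround. The purpose of this paper is to give a simpler proof of that result.

Throughout, $M$ is a second countable 3-manifold, with or without boundary, and all objects are smooth. The terminology is that of \cite{PDP}.

\begin{definition}
A vector field $B$, a closed 1-form $\nu$ and a volume form $\mu$ on $M$ make up a \emph{flux system} if $\nu(B)=0$ and $\Lie_B\mu=0$. The system is \emph{tangential} if, in addition, $B$ is tangent to $\partial M$ and $\nu$ pulls back to zero on $\partial M$.
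\end{definition}

\begin{definition}
An \emph{adapted 1-form} for $(B,\nu,\mu)$ is a 1-form $\eta$ with $\eta(B)>0$ and $d\eta\wedge\nu=0$.
\end{definition}

The result has an algebraic part and an existence part. The algebraic part turns an adapted 1-form into a conformal symmetry.

\begin{theorem}[{\cite[Thm.~I.3]{PDP}}]\label{thm:symmetry}
Let $\eta$ be adapted to a flux system $(B,\nu,\mu)$. Put $\tB=B/\eta(B)$ and $\tmu=\eta(B)\mu$, and define a vector field $u$ by $\iota_u\tmu=\nu\wedge\eta$. Then $u$ is the only solution of
\begin{equation}\label{eq:u}
\iota_u\iota_B\mu=\nu,\qquad \eta(u)=0.
\end{equation}
Moreover,
\begin{enumerate}
\item $u$ and $\tB$ are linearly independent wherever $\nu\neq0$,
\item $\nu(u)=\nu(\tB)=0$,
\item $[u,\tB]=0$,
\item $\Lie_u\tmu=\Lie_{\tB}\tmu=0$.
\end{enumerate}
\end{theorem}

The existence part takes place on the \emph{toroidal region} $\TR$, defined precisely in Sec.~\ref{sec:region}. It consists of the compact leaves of $\ker\nu$ on which $B$ has no zero, and of the \emph{axes}, which are periodic orbits where $\nu$ vanishes and which are surrounded by compact leaves. No non-degeneracy is required of an axis.

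\begin{example}\label{ex:hopf}
On the round sphere $\mathbb{S}^3\subset\mathbb{C}^2$, let $B$ generate the Hopf flow $(w_1,w_2)\mapsto(e^{it}w_1,e^{it}w_2)$ and let $\nu=d|w_1|^2$. The circles $w_1=0$ and $w_2=0$ are axes and the other level sets of $|w_1|^2$ are tori, so $\TR=\mathbb{S}^3$.
\end{example}

\begin{theorem}[{\cite[Thm.~I.5]{PDP}}]\label{thm:existence}
The toroidal region $\TR$ of a tangential flux system is open in $M$ and carries an adapted 1-form. Hence the conclusions of Thm.~\ref{thm:symmetry} hold on $\TR$.
\end{theorem}

We keep the plan of \cite{PDP}, which is to find a closed 1-form positive on $B$ near each torus and axis, and to glue these forms with functions constant on the leaves. Both steps are made shorter.

The larger saving is in the gluing. In \cite[Sec.~III\,C]{PDP}, product neighbourhoods of leaves are continued as far as possible, to show that a connected manifold filled by compact leaves is either compact or a global product. This is used to show that a primitive of $\nu$ has an extremum along each axis. Axes and boundary tori are then attached in separate steps. We need none of this. An ordinary bump function around an axis fails to be constant on leaves only on a compact set away from the axis, and finitely many cutoffs belonging to compact leaves remove that set. This is Equation~\eqref{eq:cutoff}, and it also gives the openness of $\TR$.

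For the local step, \cite{PDP} quotes the fact that a nowhere zero area-preserving field on a torus admits a closed 1-form positive on it. The reference given there \cite{PPS} deduces this from the intrinsic harmonicity of nowhere zero closed 1-forms, a theorem of Calabi \cite{Calabi}. Our proof uses Calabi's idea of thickening closed transversals and adding the resulting forms (see also \cite{Volkov}). Here, however, the thickened transversal is given by one formula, Equation~\eqref{eq:cylinder}, and it need not be embedded. No recurrence argument, surgery at double points or harmonic metric appears.

Section~\ref{sec:symmetry} contains the proof of Thm.~\ref{thm:symmetry} and Sec.~\ref{sec:existence} that of Thm.~\ref{thm:existence}. Section~\ref{sec:discussion} comments on the scope of the argument.

\section{From an adapted 1-form to a conformal symmetry}\label{sec:symmetry}

The following is the computation of \cite[Sec.~II\,B]{PDP} with its auxiliary bundle isomorphism left out.

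\begin{proof}[Proof of Thm.~\ref{thm:symmetry}]
Since $\iota_{\tB}\tmu=\iota_B\mu$, $\eta(\tB)=1$ and $\nu(\tB)=0$,
\[
\iota_u\iota_B\mu=-\iota_{\tB}(\nu\wedge\eta)=\nu,
\qquad
\eta(u)\,\tmu=\eta\wedge\iota_u\tmu=\eta\wedge\nu\wedge\eta=0 .
\]
So $u$ solves \eqref{eq:u}. The difference of two solutions is parallel to $B$ and lies in $\ker\eta$, so it is zero. Claims 1 and 2 follow from $\iota_u\iota_B\mu=\nu$. Claim 4 holds because $\Lie_{\tB}\tmu=d\iota_B\mu=0$ and $\Lie_u\tmu=d(\nu\wedge\eta)=-\nu\wedge d\eta=0$. Finally,
\[
\iota_{[u,\tB]}\tmu=\Lie_u\iota_{\tB}\tmu-\iota_{\tB}\Lie_u\tmu=\Lie_u\iota_B\mu=d\nu=0,
\]
which is claim 3.
\end{proof}

\section{The toroidal region carries an adapted 1-form}\label{sec:existence}

Fix a tangential flux system $(B,\nu,\mu)$. We define $\TR$ in Sec.~\ref{sec:region} and prove Thm.~\ref{thm:existence} in Sec.~\ref{sec:proof}, using cutoff functions which are constructed in Sec.~\ref{sec:cutoff}.

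Write $\phi^Z_t$ for the flow of a vector field $Z$. If $\alpha$ is a closed 1-form and $\alpha(Z)=k$ is constant, then $\Lie_Z\alpha=0$. By the chain rule, for a map $g$ and a function $b$ with the same domain,
\begin{equation}\label{eq:slide}
G(y)=\phi^Z_{b(y)}(g(y))\qquad\text{satisfies}\qquad G^*\alpha=g^*\alpha+k\,db .
\end{equation}
Sliding along such flows is a classical device in the study of closed 1-forms, going back to Reeb \cite{Reeb}.

\subsection{Closed leaves and the toroidal region}\label{sec:region}

On the open set $\{\nu\neq0\}$, a local primitive of $\nu$ can serve as a coordinate, and it is locally constant on $\partial M$. Hence $\ker\nu$ foliates this set by connected surfaces without boundary, each contained in $\interior M$ or in $\partial M$. The compact ones are called \emph{closed leaves}. A closed leaf is embedded, and either lies in $\interior M$ or is a component of $\partial M$.

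\begin{definition}[{\cite[Sec.~III\,A]{PDP}}]\label{def:region}
A \emph{regular torus} is a closed leaf on which $B$ has no zero. An \emph{axis} is a non-constant periodic orbit $\gamma\subset\interior M$ of $B$ such that $\nu$ vanishes at every point of $\gamma$ and, for some neighbourhood $U$ of $\gamma$, every point of $U\setminus\gamma$ lies on a closed leaf. The \emph{toroidal region} $\TR$ is the union of the regular tori and the axes.
\end{definition}

The closed leaves passing near an axis are not assumed to stay near it, nor to avoid the zeros of $B$. Both facts will come out of the proof. We need only the following standard description of a neighbourhood of one leaf.

\begin{lemma}\label{lem:product}
A closed leaf $S$ has an open neighbourhood in $M$ of the form $S\times I$, in which $S=S\times\{0\}$ and $\nu=dz$, where $z$ is the coordinate on $I$. Here $I=(-\epsilon,\epsilon)$ if $S\subset\interior M$, and $I=[0,\epsilon)$ or $(-\epsilon,0]$ otherwise. Every slice $S\times\{z\}$ is a closed leaf.
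\end{lemma}

\begin{proof}
Choose a vector field $N$ near $S$ with $\nu(N)=1$. It is transverse to the compact connected surface $S$. So for small $\epsilon$ the map $(x,z)\mapsto\phi^N_z(x)$ is a diffeomorphism of $S\times I$ onto an open neighbourhood of $S$, where we flow only inwards if $S\subset\partial M$ \cite[Thms.~9.20 and 9.24]{Lee}. By \eqref{eq:slide} it pulls $\nu$ back to $dz$. Each slice is a compact connected surface tangent to $\ker\nu$, so it is open and closed in its leaf and therefore equal to it.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:existence}}\label{sec:proof}

We begin on a single surface.

\begin{lemma}\label{lem:surface}
Let $S$ be a compact connected surface without boundary, and let $X$ be a nowhere zero vector field on $S$ preserving an area form $\sigma$. Then $S$ has a closed 1-form $\theta$ with $\theta(X)>0$.
\end{lemma}

\begin{proof}
It is enough to find, for each $p\in S$, a closed 1-form $\theta_p$ with $\theta_p(X)\geq0$ everywhere and $\theta_p(X)>0$ at $p$. By compactness, a finite sum of these will do.

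The 1-form $\omega=\iota_X\sigma$ is closed and nowhere zero. It is not exact, since a primitive would have a maximum. So there is a smooth loop $c:\R/\Z\to S$, not necessarily immersed, with $c(0)=p$ and $a:=\int_c\omega\neq0$. The function $b(s)=as-\int_0^sc^*\omega$ is 1-periodic. Choose a vector field $Y$ with $\omega(Y)=1$ and define
\begin{equation}\label{eq:cylinder}
\Phi:\R/\Z\times\R\to S,\qquad \Phi(s,t)=\phi^X_t\bigl(\phi^Y_{b(s)}(c(s))\bigr).
\end{equation}
Then $\Phi(0,0)=p$ and $\partial_t\Phi=X$. Two applications of \eqref{eq:slide} give $\Phi^*\omega=c^*\omega+db=a\,ds$. Thus $\sigma(\partial_t\Phi,\partial_s\Phi)=\omega(\partial_s\Phi)=a\neq0$, and $\Phi$ is a local diffeomorphism.

Take a compactly supported function $h\geq0$ on $\R$ with $h(0)>0$, and push the closed form $\kappa=h(t)\,dt$ forward by summing over preimages:
\[
\theta_p(v)=\sum_{y\in\Phi^{-1}(x)}\kappa\bigl((d\Phi_y)^{-1}v\bigr),\qquad v\in T_xS .
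\]
As $\supp\kappa$ is compact, near any point of $S$ this is the sum of the pullbacks of $\kappa$ by finitely many local inverses of $\Phi$. So $\theta_p$ is smooth and closed. The value of $\theta_p(X)$ at $x$ is $\sum_{\Phi(s,t)=x}h(t)$, which is non-negative and is at least $h(0)$ when $x=p$.
\end{proof}

As in \cite{PDP}, a retraction extends such a form to a neighbourhood.

\begin{lemma}\label{lem:local}
Let $L$ be a regular torus or an axis. There are an open neighbourhood $U_L$ of $L$ in $M$ and a closed 1-form $\eta_L$ on $U_L$ such that $\eta_L(B)>0$ and every point of $U_L\setminus L$ lies on a closed leaf.
\end{lemma}

\begin{proof}
The field $B$ is tangent to $L$, and we first find a closed 1-form $\theta$ on $L$ with $\theta(B)>0$. On an axis, take the form with $\theta(B)=1$. Near a regular torus, use Lem.~\ref{lem:product} to write $\mu=dz\wedge\sigma$ with $\sigma=\iota_{\partial_z}\mu$. Since $dz(B)=0$, we have $0=\Lie_B\mu=dz\wedge\Lie_B\sigma$. So $\sigma$ pulls back to a $B$-invariant area form on $L$, and Lem.~\ref{lem:surface} provides $\theta$.

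Let $r$ be the projection onto $L$ of a tubular neighbourhood of the axis, or of the product neighbourhood of the torus. Then $\eta_L=r^*\theta$ is closed, and $\eta_L(B)>0$ on $L$ and hence near $L$. The last requirement holds on a small enough neighbourhood, by Defn.~\ref{def:region} for an axis and by Lem.~\ref{lem:product} for a torus.
\end{proof}

Call a function $\chi$ \emph{basic} if $d\chi\wedge\nu=0$. Basic functions are constant on each leaf, and any polynomial in basic functions is basic. The following is proved in Sec.~\ref{sec:cutoff}.

\begin{proposition}\label{prop:cutoff}
Let $L$ be a closed leaf or an axis, and let $U$ be an open neighbourhood of $L$. There is a basic function $\chi:M\to[0,1]$ which has compact support in $U$ and equals $1$ near $L$.
\end{proposition}

\begin{proof}[Proof of Thm.~\ref{thm:existence}]
For each regular torus or axis $L$, take $U_L$ and $\eta_L$ from Lem.~\ref{lem:local}, and then $\chi_L$ supported in $U_L$ from Prop.~\ref{prop:cutoff}. Suppose that $\chi_L(x)>0$ and $x\notin L$. Then $x$ lies on a closed leaf. As $\chi_L$ is constant on this leaf, the leaf is contained in $U_L$, where $B\neq0$. So it is a regular torus. Therefore
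\[
L\subset\{\chi_L>0\}\subset\TR,
\]
and $\TR$ is open.

Let $V_L\subset\TR$ be an open neighbourhood of $L$ on which $\chi_L=1$. Choose a finite or infinite sequence $L_1,L_2,\dots$ such that the sets $V_{L_k}$ cover $\TR$. We apply the usual product construction of a partition of unity (as in \cite[Thm.~2.13]{Rudin}):
\[
\lambda_k=\chi_{L_k}\prod_{j<k}(1-\chi_{L_j}),
\qquad\text{so that}\qquad
\sum_{k\leq n}\lambda_k=1-\prod_{k\leq n}(1-\chi_{L_k}).
\]
Each $\lambda_k$ is basic, non-negative and compactly supported in $U_{L_k}$. On $V_{L_n}$, the $\lambda_k$ with $k>n$ vanish and the others add up to $1$. Hence $\eta=\sum_k\lambda_k\eta_{L_k}$ is a smooth 1-form on $\TR$, and
\[
\eta(B)=\sum_k\lambda_k\,\eta_{L_k}(B)>0,
\qquad
d\eta\wedge\nu=\sum_k d\lambda_k\wedge\eta_{L_k}\wedge\nu=0. \qedhere
\]
\end{proof}

\subsection{Construction of the cutoff functions}\label{sec:cutoff}

\begin{proof}[Proof of Prop.~\ref{prop:cutoff}]
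Suppose first that $L$ is a closed leaf. In the neighbourhood given by Lem.~\ref{lem:product}, the set $\{|z|\leq\delta\}$ is compact and contained in $U$ for small $\delta>0$. Take $\chi=h(z)$, extended by zero, where $h:\R\to[0,1]$ is supported in $[-\delta,\delta]$ and equals $1$ near $0$.

Now let $L$ be an axis, and shrink $U$ so that every point of $U\setminus L$ lies on a closed leaf. Take any function $\rho:M\to[0,1]$ which has compact support in $U$ and equals $1$ near $L$. The compact set $\supp d\rho\subset U\setminus L$ is covered by closed leaves, and these are disjoint from $L$ because $\nu$ vanishes on $L$. Apply the first case to each of them, with the neighbourhood $M\setminus L$. By compactness we obtain basic functions $\chi_1,\dots,\chi_n:M\to[0,1]$, all vanishing near $L$, such that at each point of $\supp d\rho$ at least one of them equals $1$. Put
\begin{equation}\label{eq:cutoff}
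\chi=\rho\prod_{i=1}^n(1-\chi_i).
\end{equation}
This function takes values in $[0,1]$, has compact support in $U$ and equals $1$ near $L$. The product $P=\prod_i(1-\chi_i)$ is basic and vanishes on $\supp d\rho$, so
\[
d\chi\wedge\nu=P\,d\rho\wedge\nu+\rho\,dP\wedge\nu=0. \qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof of Thm.~\ref{thm:existence} separates the roles of the hypotheses. Volume preservation is used once, to make $\iota_X\sigma$ closed on each torus. The cutoff functions need only the compactness of the leaves. The global topology of $\TR$ plays no part. In particular, the classification of its components in \cite[Prop.~I.6]{PDP} is a separate statement, which we neither use nor reprove. (Example~\ref{ex:hopf} is covered by Thm.~\ref{thm:existence}, although it is missing from that list in the version cited.)

Nor does the shape of an axis matter for the gluing. Equation~\eqref{eq:cutoff} applies to any compact set $L$ with a neighbourhood $U$ such that each point of $U\setminus L$ lies on a closed leaf disjoint from $L$. An example is the figure-eight separatrix in \cite[Example~I.4]{PDP}. Furthermore, the forms $\eta_L$ need only be adapted rather than closed, since the extra terms $\lambda_k\,d\eta_{L_k}\wedge\nu$ then vanish. The same proof therefore gives an adapted 1-form on the union of $\TR$ with any family of such sets, provided that each of them has an adapted 1-form on some neighbourhood. For these sets the only obstruction is thus a local one. The Reeb cylinders of \cite[Sec.~IV]{PDP} show that it can occur.

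\end{document}
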